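# An elementary proof of the central limit theorem in conjugacy classes of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenison and Sharp proved a central limit theorem for the displacement of elements in a fixed conjugacy class of a free group acting convex cocompactly on a CAT(−1) space. The variance is twice the variance over the whole group. We give a short proof of this theorem, and of its general form for Hölder weights, from the central limit theorem for independent identically distributed variables. The proof includes the existence and positivity of the variance. It uses no transfer operators, martingales or ergodic theory.

## 1. Introduction

Let $\Gamma$ be a free group on $p\ge2$ generators, and let $A$ be the set of generators and their inverses. We identify elements of $\Gamma$ with reduced words in $A$. Write $|x|$ for word length and $\Gamma_n=\{x:|x|=n\}$. Fix a non-trivial conjugacy class $\mathfrak C$, let $k$ be the least length of its elements, and put $\mathfrak C_n=\mathfrak C\cap\Gamma_n$. This set is non-empty exactly when $n=k+2m$ with $m\ge0$. Limits involving $\mathfrak C_n$ are taken along these $n$.

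Kenison and Sharp consider two kinds of function $F:\Gamma\to\mathbb R$.

**(G)** $F(x)=d(o,xo)$, where $\Gamma$ acts convex cocompactly on a CAT(−1) space $(X,d)$ and $o\in X$.

**(H)** $F(x)=F(x^{-1})$ and $F(x)=f^{|x|}(x)$ for all $x$. Here $f$ is a Hölder function on the space of finite and infinite reduced words, $f^n=\sum_{j<n}f\circ S^j$, and $S$ is the shift, which deletes the first letter.

Let $\mu_0$ be the shift-invariant probability measure on infinite reduced words under which the first $n$ letters are uniform on $\Gamma_n$.

**Theorem 1** ([KS, Theorems 1.1, 1.2, 2.2, 2.4]). *Assume (G) or (H). Let $\lambda$ and $\sigma^2$ be the limits of $\frac1n\mathbb EF$ and $\frac1n\operatorname{Var}F$ under the uniform measure on $\Gamma_n$. Then*
$$\frac1{\#\mathfrak C_n}\sum_{x\in\mathfrak C_n}\frac{F(x)}n\longrightarrow\lambda .$$
*If $F-\lambda|\cdot|$ is unbounded on $\Gamma$, then $\sigma>0$ and, for every $y\in\mathbb R$,*
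$$\frac1{\#\mathfrak C_n}\#\Big\{x\in\mathfrak C_n:\frac{F(x)-\lambda n}{\sqrt n}<y\Big\}\longrightarrow\frac1{2\sqrt\pi\,\sigma}\int_{-\infty}^ye^{-t^2/4\sigma^2}\,dt .$$
*In case (G), $\lambda>0$. In case (H), $\lambda=\int f\,d\mu_0$ and $\sigma^2=\lim\frac1n\int(f^n-\lambda n)^2\,d\mu_0$.*

Apart from symmetry, our proof needs only one property of $F$. Call $F$ **almost additive** if there is a constant $D$ such that
$$|F(uv)-F(u)-F(v)|\le D\qquad\text{whenever }|uv|=|u|+|v|.\tag{1}$$

We write $\operatorname{sd}$ for standard deviation, which is a seminorm bounded by the $L^2$ norm $\|\cdot\|_2$. The symbol $\Rightarrow$ denotes convergence in law, and $N(0,0)$ is the point mass at $0$. Constants in $O(1)$ may depend on $F$ and $\mathfrak C$.

**Theorem 2.** *Let $F$ be almost additive. There are $\lambda\in\mathbb R$ and $\sigma\ge0$ with the following properties.*

*(a) For $x$ uniform in $\Gamma_n$,*
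$$\mathbb EF(x)=\lambda n+O(1),\qquad\operatorname{sd}F(x)=\sigma\sqrt n+O(1),\qquad\frac{F(x)-\lambda n}{\sqrt n}\Rightarrow N(0,\sigma^2).$$

*(b) If $F(w^{-1})=F(w)$ for all $w$, then for $x$ uniform in $\mathfrak C_n$,*
$$\mathbb EF(x)=\lambda n+O(1),\qquad\operatorname{sd}F(x)=\sigma\sqrt{2n}+O(1),\qquad\frac{F(x)-\lambda n}{\sqrt n}\Rightarrow N(0,2\sigma^2).$$

*(c) $\sigma=0$ if and only if $F-\lambda|\cdot|$ is bounded on $\Gamma$.*

Sections 2–5 prove Theorem 2, and Section 6 deduces Theorem 1.

### Previous work

The only proof of Theorem 1 that I know in the literature is the original one. It rests on:

- the Pollicott–Sharp representation of displacement as a Hölder Birkhoff sum [PS];
- the Ruelle–Perron–Frobenius theorem and analytic perturbation of the leading eigenvalue;
- the formulas for the derivatives of pressure, and the coboundary criterion for zero variance;
- a generating function in two complex variables, for the mean.

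On spheres, much more is now known. Cantrell [C] treats hyperbolic groups by thermodynamic methods. Gekhtman, Taylor and Tiozzo [GTT] prove the central limit theorem and the criterion in (c) for displacement under non-elementary actions on Gromov hyperbolic spaces. They use the Benoist–Quint central limit theorem for cocycles and the Melbourne–Török theorem on suspensions. Carrasco and Rodríguez Hertz [CR] remove Hölder regularity from the central limit theorem for quasimorphisms, using a theory of measurable Bowen potentials. Deducing Theorem 1 from such results would import their machinery, and we use none of them.

### What is new

The main contribution is the proof. We generate uniform reduced words from independent letters by a rule that forgets its past whenever a fixed pair of letters appears. This one device cuts a word into independent blocks and also removes the constraint imposed by the conjugacy class. One block estimate then gives the mean, the variance and the Gaussian limit. A first-passage argument gives positivity of the variance.

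The only limit theorems we quote are the i.i.d. central limit theorem and Lévy's continuity theorem. In case (G), the textbook Švarc–Milnor and Morse lemmas replace the Hölder coding. As a by-product, Theorem 2(b) needs no Hölder hypothesis. I claim no novelty for the statements (a) and (c).

Several ideas are borrowed, and each is proved here in the form needed. The relation $F(w^{-1}gw)=2F(w)+O(1)$ comes from [KS, Lemma 4.1]. Driving several copies of a Markov chain by the same randomness until they merge is standard; see [PW]. Dyadic approximation of an almost additive process by i.i.d. sums is used by Mathieu and Sisto [MS]; see also [P]. The convergence in Lemma 4 is a case of [MS, Theorem 4.2], and our proof of it needs no separate argument for the existence of the variance. Section 5 is modelled on the usual proof of Ottaviani's maximal inequality.

## 2. Reduced words from independent letters

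Let $F$ satisfy (1), and put $L=D+\max_{c\in A}|F(c)|$. By induction, $|F(u)|\le L|u|$ for every non-empty reduced word $u$.

Fix two distinct free generators $a,b$, and put $q=2p-1$. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $A\setminus\{a\}$. Given a starting position $s\ge0$ and a letter $c$, define
$$x_s=c,\qquad x_i=\begin{cases}\xi_i&\text{if }\xi_i\ne x_{i-1}^{-1},\\ a&\text{if }\xi_i=x_{i-1}^{-1},\end{cases}\qquad(i>s).$$
For each value of $x_{i-1}$, the map $\xi_i\mapsto x_i$ is a bijection from $A\setminus\{a\}$ onto $A\setminus\{x_{i-1}^{-1}\}$. So for $n>s$ the word
$$W^c_{s,n}=x_s\cdots x_{n-1}$$
is uniform among the reduced words of length $n-s$ that begin with $c$. Put
$$Y_{s,n}=F(W^a_{s,n}),\qquad Y_n=Y_{0,n}.$$
Then $Y_{s,n}$ depends only on the $\xi_i$ with $s<i<n$, and it has the same law as $Y_{n-s}$.

**Lemma 3.** *There are identically distributed random variables $B_0,B_1,\ldots\ge0$, with $K:=\|B_0\|_2<\infty$, such that $B_s$ depends only on $(\xi_i)_{i>s}$ and*
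$$|F(W^c_{0,n})-Y_n|\le B_0\qquad(c\in A,\ n\ge1),\tag{2}$$
$$|Y_n-Y_s-Y_{s,n}|\le B_s\qquad(0<s<n).\tag{3}$$

*Proof.* Let $T_s$ be the least $j\ge2$ with $\xi_{s+j-1}=\xi_{s+j}=b$. Considering disjoint pairs gives $\mathbb P(T_s>2j)\le(1-q^{-2})^j$, so $T_s\in L^2$. Put $B_s=2LT_s+3D$.

Let $i=s+T_s$. Whatever the starting letter $c$, we have $x_{i-1}\in\{a,b\}$, and hence $x_i=b$. So the letters from position $i$ onwards do not depend on $c$. Therefore $W^c_{s,n}=uv$ and $W^a_{s,n}=u'v$, where $1\le|u|=|u'|\le T_s$ and $v$ may be empty. By (1),
$$|F(W^c_{s,n})-Y_{s,n}|\le2LT_s+2D\qquad\text{for all }c\in A.$$
Taking $s=0$ gives (2). Moreover, $W^a_{0,n}=W^a_{0,s}W^c_{s,n}$, where $c$ is the letter of $W^a_{0,n}$ at position $s$. One more use of (1) gives (3). ∎

## 3. Mean, variance and Gaussian limit

**Lemma 4.** *There are $\lambda\in\mathbb R$ and $\sigma\ge0$ such that*
$$|\mathbb EY_n-\lambda n|\le K,\qquad|\operatorname{sd}Y_n-\sigma\sqrt n|\le4K\qquad(n\ge1),\tag{4}$$
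*and $(Y_n-\lambda n)/\sqrt n\Rightarrow N(0,\sigma^2)$.*

*Proof.* Fix a block length $\ell\ge1$. For $r\ge1$ put
$$U_r=\sum_{j=1}^rY_{(j-1)\ell,\,j\ell},\qquad\Delta_r=Y_{r\ell}-U_r .$$
Thus $U_r$ is a sum of $r$ independent copies of the bounded variable $Y_\ell$.

*The block estimate.* We claim that
$$|\mathbb E\Delta_r|\le Kr,\qquad\operatorname{sd}\Delta_r\le4K\sqrt r.\tag{5}$$
We have $\Delta_1=0$. By (3),
$$\Delta_{r+r'}=\Delta_r+\Delta'_{r'}+\varepsilon,\qquad\|\varepsilon\|_2\le K,$$
where $\Delta'_{r'}$ is $\Delta_{r'}$ computed from the shifted sequence $(\xi_{r\ell+i})_{i\ge1}$. It has the law of $\Delta_{r'}$ and is independent of $\Delta_r$. The first bound in (5) follows by induction.

For the second, let $h_j=\max_{r\le2^j}\operatorname{sd}\Delta_r$. Every integer in $[2,2^{j+1}]$ is a sum of two integers in $[1,2^j]$, and variances of independent variables add. So $h_0=0$ and $h_{j+1}\le\sqrt2\,h_j+K$, which gives $h_j\le K2^{j/2}/(\sqrt2-1)$. Choosing $j$ with $r\le2^j<2r$ proves (5).

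*Mean and variance.* Put $\lambda_n=\mathbb EY_n/n$ and $\sigma_n=\operatorname{sd}Y_n/\sqrt n$. Since $\mathbb EU_r=r\,\mathbb EY_\ell$ and $\operatorname{sd}U_r=\sqrt r\operatorname{sd}Y_\ell$, (5) gives
$$|\lambda_{r\ell}-\lambda_\ell|\le K/\ell,\qquad|\sigma_{r\ell}-\sigma_\ell|\le4K/\sqrt\ell\qquad(r,\ell\ge1).\tag{6}$$
Comparing the terms of index $r$ and $\ell$ with the term of index $r\ell$ shows that both sequences are Cauchy. Call their limits $\lambda$ and $\sigma$. Letting $r\to\infty$ in (6) gives (4).

*Gaussian limit.* Keep $\ell$ fixed, let $n\to\infty$, and take $r=\lfloor n/\ell\rfloor$. The i.i.d. central limit theorem gives $(U_r-\mathbb EU_r)/\sqrt n\Rightarrow N(0,\sigma_\ell^2)$. By (1), $|Y_n-Y_{r\ell}|\le L\ell+D$. So by (5),
$$\operatorname{sd}(Y_n-U_r)\le4K\sqrt{n/\ell}+L\ell+D .$$
Since $|e^{i\alpha}-e^{i\beta}|\le|\alpha-\beta|$ for real $\alpha,\beta$, it follows that for every real $t$,
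$$\limsup_{n\to\infty}\Big|\mathbb Ee^{it(Y_n-\mathbb EY_n)/\sqrt n}-e^{-\sigma_\ell^2t^2/2}\Big|\le\frac{4K|t|}{\sqrt\ell}.$$
Let $\ell\to\infty$ and apply Lévy's continuity theorem. By (4), we may replace $\mathbb EY_n$ with $\lambda n$. ∎

## 4. Spheres and conjugacy classes

*Proof of Theorem 2(a).* Choose $c$ uniformly in $A$, independently of the $\xi_i$. Then $x=W^c_{0,n}$ is uniform in $\Gamma_n$, and $\|F(x)-Y_n\|_2\le K$ by (2). Apply Lemma 4. ∎

*Proof of Theorem 2(b).* Let $n=k+2m$ with $m\ge1$. By cyclic reduction, each element of $\mathfrak C_n$ is uniquely a reduced word $w^{-1}gw$ with $g=g_1\cdots g_k\in\mathfrak C_k$ and $w\in\Gamma_m$. Such a concatenation is reduced exactly when the first letter $c$ of $w$ is neither $g_1$ nor $g_k^{-1}$. Each admissible pair $(g,c)$ accounts for the same number $q^{m-1}$ of elements.

Choose an admissible pair uniformly, independently of the $\xi_i$, and let $w=W^c_{0,m}$. Then $x=w^{-1}gw$ is uniform in $\mathfrak C_n$. By (1) and symmetry, $|F(x)-2F(w)|\le Lk+2D$. So by (2),
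$$\|F(x)-2Y_m\|_2\le Lk+2D+2K.$$
Now (4) gives the mean and the standard deviation. Also,
$$\frac{F(x)-\lambda n}{\sqrt n}=2\sqrt{\frac mn}\cdot\frac{Y_m-\lambda m}{\sqrt m}+\varepsilon_n,\qquad\|\varepsilon_n\|_2\to0.$$
Since $2\sqrt{m/n}\to\sqrt2$, Lemma 4 gives the limit law $N(0,2\sigma^2)$. ∎

## 5. Positivity of the variance

*Proof of Theorem 2(c).* Replacing $F$ by $F-\lambda|\cdot|$ preserves (1) and $\sigma$, so we may assume $\lambda=0$. If $F$ is bounded, then $\sigma=0$ by (4).

Conversely, suppose $\sigma=0$. Then (4) gives $\mathbb E|Y_n|\le5K$ for all $n$. Fix $M>11K$, and let $\tau\le\infty$ be the first $s\ge1$ with $|Y_s|>M$. On the event $\{\tau=s\}$ with $s<n$, (3) gives
$$M\le|Y_n|+|Y_{s,n}|+B_s .$$
This event depends only on $(\xi_i)_{i<s}$. It is therefore independent of $|Y_{s,n}|+B_s$, whose mean is at most $6K$. Integrating over the event and summing over $s<n$, we get
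$$M\,\mathbb P(\tau<n)\le5K+6K .$$
Hence $\mathbb P(\tau<\infty)\le 11K/M<1$. So with positive probability, $|F|\le M$ on every non-empty prefix of the infinite word $x_0x_1\cdots$ started from $x_0=a$.

On the other hand, this infinite word almost surely contains every non-empty reduced word $u$ after a non-empty prefix. Indeed, any letter can be joined to $u$ without cancellation through one intermediate letter. So, given the past, each successive block of $|u|+1$ letters ends in $u$ with probability at least $q^{-|u|-1}$. There are only countably many $u$.

Fix an infinite word with both properties. For each non-empty $u$ it has non-empty prefixes $v$ and $vu$. By (1),
$$|F(u)|\le|F(vu)|+|F(v)|+D\le2M+D.$$
Thus $F$ is bounded. ∎

## 6. Proof of Theorem 1

In both cases $F(x)=F(x^{-1})$. By Theorem 2, it remains only to check (1) and the last two sentences of Theorem 1.

**Case (G).** We use two textbook facts.

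- *Švarc–Milnor lemma* [BH, I.8.19]. If a group acts properly and cocompactly by isometries on a length space, then its orbit maps are quasi-isometries.
- *Morse lemma* [BH, III.H.1.7]. In a $\delta$-hyperbolic geodesic space, a quasi-geodesic segment lies within distance $R$ of any geodesic joining its endpoints. Here $R$ depends only on $\delta$ and the quasi-geodesic constants.

The first, applied to the convex hull of the limit set, shows that $x\mapsto xo$ is a quasi-isometric embedding. This property does not depend on the base point. In particular $F(x)\ge\kappa|x|-\kappa'$ for constants $\kappa>0$ and $\kappa'$, so $\lambda>0$.

The prefixes of a reduced word $uv$ therefore map to a quasi-geodesic from $o$ to $uvo$ through $uo$, with uniform constants. CAT(−1) spaces are hyperbolic, so $uo$ lies within $R$ of the geodesic $[o,uvo]$. Since $d(uo,uvo)=F(v)$, the triangle inequality gives
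$$0\le F(u)+F(v)-F(uv)\le2R.$$
This is (1).

**Case (H).** Hölder continuity gives constants $H$ and $\theta\in(0,1)$ such that $|f(x)-f(y)|\le H\theta^j$ whenever $x$ and $y$ share their first $j$ letters. So if a finite or infinite reduced word $x$ begins with $u\in\Gamma_n$, then
$$|f^n(x)-F(u)|\le H(\theta+\dots+\theta^n)\le\frac{H\theta}{1-\theta}.\tag{7}$$
For a reduced product $uv$ we have $F(uv)=f^{|u|}(uv)+F(v)$, so (7) gives (1).

If $x$ has law $\mu_0$, then its prefix $u$ is uniform in $\Gamma_n$. By shift invariance, (7) and Theorem 2(a),
$$n\int f\,d\mu_0=\int f^n\,d\mu_0=\lambda n+O(1),\qquad\operatorname{sd}_{\mu_0}(f^n)=\sigma\sqrt n+O(1).$$
These identify $\lambda$ and $\sigma^2$ as stated. ∎

## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[C] S. Cantrell, *Statistical limit laws for hyperbolic groups*, arXiv:1905.08147.

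[CR] P. D. Carrasco and F. Rodríguez Hertz, *Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics*, arXiv:2504.06054.

[GTT] I. Gekhtman, S. J. Taylor and G. Tiozzo, *Central limit theorems for counting measures in coarse negative curvature*, arXiv:2004.13084.

[KS] G. Kenison and R. Sharp, *Statistics in conjugacy classes in free groups*, arXiv:1708.04478.

[MS] P. Mathieu and A. Sisto, *Deviation inequalities for random walks*, arXiv:1411.7865.

[P] A. Péneau, *Convergence to stable laws for products of random matrices*, arXiv:2601.04863, Section 3.

[PS] M. Pollicott and R. Sharp, *Poincaré series and comparison theorems for variable negative curvature*, Amer. Math. Soc. Transl. Ser. 2, vol. 202, 2001.

[PW] J. Propp and D. Wilson, *Exact sampling with coupled Markov chains and applications to statistical mechanics*, Random Structures & Algorithms 9 (1996), 223–252.
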